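\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}

\begin{document}
\title{Quasi-convex density and determining subgroups\\ without structure theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an infinite compact abelian group. Dikranjan and Shakhmatov proved that the least size of a subgroup determining $G$ is the weight $w(G)$. Their formula rests on two theorems: a closed set of weight less than $w(G)$ is mapped into any given neighbourhood of $0$ in $\T$ by $w(G)$ many characters, and some super-sequence converging to $0$ is quasi-convexly dense in $G$. We give short proofs of all three statements. The first theorem follows from the pigeonhole principle. For the second, we build homomorphisms $\widehat G\to\T$ one generator at a time, extending each of them by roots nearest to $0$. The argument needs no structure theorem, no $p$-adic integers or solenoids, and no prior treatment of metrizable groups.
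\end{abstract}

\bigskip
Spaces and topological groups are Hausdorff throughout. The weight $w(X)$ is the least cardinality of a base of $X$, and it may be finite. For $t\in\T=\R/\Z$, we let $\|t\|$ be the least absolute value of a real number representing $t$, and we put $\T_+=\{t\in\T:\|t\|\le 1/4\}$. The subgroup generated by a set $E$ is written $\langle E\rangle$.

\section{Preliminaries and background}

The dual $\widehat G$ of an abelian topological group $G$ consists of its continuous characters $G\to\T$. The basic neighbourhoods of $0$ in $\widehat G$ are the sets
$$
W(X,U)=\{\chi\in\widehat G:\chi(X)\subseteq U\},
$$
with $X\subseteq G$ compact and $U$ an open neighbourhood of $0$ in $\T$. The only results we use without proof are the following standard parts of Pontryagin duality.

\begin{fact}[{\cite[\S\S 23--24]{HR}}]\label{duality}
Let $G$ be a compact abelian group.
\begin{itemize}
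\item[\rm(i)] The group $\widehat G$ is discrete, and evaluation identifies $G$ with the group of all homomorphisms $\widehat G\to\T$ under pointwise convergence.
\item[\rm(ii)] If $G$ is infinite, then $|\widehat G|=w(G)$, and this cardinal is infinite.
\item[\rm(iii)] Each proper closed subgroup of $G$ is annihilated by some non-zero $\chi\in\widehat G$.
\end{itemize}
\end{fact}

\begin{definition}
Let $G$ be a compact abelian group.
\begin{itemize}
\item[(i)] A subgroup $D$ {\em determines\/} $G$ if restriction of characters is a topological isomorphism $\widehat G\to\widehat D$ \cite{CRT}.
\item[(ii)] A set $X\subseteq G$ is {\em qc-dense\/} (quasi-convexly dense) if no non-zero $\chi\in\widehat G$ maps $X$ into $\T_+$.
\item[(iii)] A set $X\subseteq G$ is a {\em super-sequence converging to $0$\/} if $X$ is infinite, $0\in X$, and every neighbourhood of $0$ contains all but finitely many points of $X$. Equivalently, $X$ is compact and $0$ is its unique non-isolated point.
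\end{itemize}
\end{definition}

Two more known facts serve only to pass from our theorems to determining subgroups. Their short proofs are recalled in Section \ref{facts}.

\begin{fact}[{\cite[Theorem 3.1.21]{Eng}}]\label{weight}
Every compact space $X$ satisfies $w(X)\le|X|$.
\end{fact}

\begin{fact}[see \cite{CRT,DS,HMT}]\label{criterion}
A subgroup $D$ of a compact abelian group $G$ determines $G$ if and only if $W(X,U)=\{0\}$ for some compact $X\subseteq D$ and some open neighbourhood $U$ of $0$ in $\T$.
\end{fact}

Au\ss enhofer \cite{Aus} and Chasco \cite{Cha} showed that a metrizable abelian group is determined by each of its dense subgroups. For compact groups the converse holds; this is due to Comfort, Raczkowski and Trigos-Arrieta \cite{CRT} under the Continuum Hypothesis, and to Hern\'andez, Macario and Trigos-Arrieta \cite{HMT} in general. Dikranjan and Shakhmatov \cite{DS} then found the least size of a determining subgroup. All statements in Section \ref{main} are theirs, and only the proofs are our contribution.

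Their lower bound comes from Theorem \ref{many}, which they prove by estimating the weight of the function space $C(X,\T)$ and the index of an open subgroup in the image of $\widehat G$, with a separate argument for finite $X$. In \cite[Theorem 2.3]{DSmetr} they shorten this proof for the weaker conclusion $W(X,U)\ne\{0\}$. Ferrer, Hern\'andez and Uspenskij \cite[Section 5]{FHU} treat non-abelian groups by finding two representations that are close on $X$, again using the weight of a function space. We use the same pigeonhole idea, but count finite covers of $X$ directly. This gives the full conclusion with no function space and no separate argument for finite $X$.

The larger simplification concerns the upper bound, which comes from Theorem \ref{super}. The metrizable case of that theorem goes back to \cite{Aus}. The proof in \cite[Section 4]{DS} constructs qc-dense sequences in $\T$, in the groups $\Z_p$ of $p$-adic integers, and in $\widehat\Q$, viewed as a quotient of $\R\times\prod_p\Z_p$. It then passes to products, and uses the structure theory of divisible groups to present $G$ as a quotient of $\widehat\Q^\kappa\times\prod_p\Z_p^\kappa$. The refinement for connected groups in \cite{DSarc} follows the same plan. We replace this plan by one construction that applies directly to every $G$.

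From \cite{DS} we keep the sequence $1/(2n)$ in $\T$ (Lemma 4.5 there) and the idea of checking qc-density layer by layer (Lemma 4.1 there). The closest precedent for our transfinite scheme is Shakhmatov's proof \cite{Sh} of the Hofmann--Morris theorem on suitable sets \cite{HM}. That proof lifts topologically generating super-sequences along a well-ordered inverse system by means of Michael's selection theorem. Here the lifting amounts to dividing a real number by a positive integer.

\section{Main results}\label{main}

\begin{theorem}[{\cite[Theorem 2.2]{DS}}]\label{many}
Suppose that $G$ is an infinite compact abelian group, $X\subseteq G$ is closed, and $U$ is an open neighbourhood of $0$ in $\T$. If $w(X)<w(G)$, then $|W(X,U)|=|\widehat G|$.
\end{theorem}

\begin{proof}
Fix a base $\mathcal B$ of $X$ of size $w(X)$, and a finite cover $\mathcal V$ of $\T$ by open arcs $V$ with $V-V\subseteq U$. Let $\lambda$ be the number of finite subsets of $\mathcal B\times\mathcal V$. It is finite or equal to $w(X)$, so $\lambda<|\widehat G|$.

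By continuity and compactness, for each $\chi\in\widehat G$ we can choose a finite set $P_\chi$ of pairs $(B,V)\in\mathcal B\times\mathcal V$ with $\chi(B)\subseteq V$, such that the sets $B$ cover $X$. If $P_\chi=P_\psi$, then at each point of $X$ the values of $\chi$ and $\psi$ lie in a common $V\in\mathcal V$, whence $\chi-\psi\in W(X,U)$. Thus each fibre of the map $\chi\mapsto P_\chi$ lies in a translate of $W(X,U)$, and
$$
|\widehat G|\le\lambda\cdot|W(X,U)|.
$$
Since $|\widehat G|$ is infinite and exceeds $\lambda$, this forces $|W(X,U)|=|\widehat G|$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.7]{DS}}]\label{super}
In every infinite compact abelian group $G$ there is a qc-dense super-sequence $X$ converging to $0$, with $|X|\le w(G)$.
\end{theorem}

We prove this theorem in Section \ref{construction}. Together, the two theorems give the formula.

\begin{corollary}[{\cite[Corollary 2.9]{DS}}]\label{formula}
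Every infinite compact abelian group $G$ satisfies
$$
w(G)=\min\{|D|: D\text{ is a subgroup determining }G\}.
$$
In particular, $G$ is metrizable if some countable subgroup determines it.
\end{corollary}

\begin{proof}
If $D$ determines $G$, take $X\subseteq D$ and $U$ as in Fact \ref{criterion}. Theorem \ref{many} and Fact \ref{weight} give $w(G)\le w(X)\le|X|\le|D|$.

Now take $X$ as in Theorem \ref{super}, and let $U$ be the interior of $\T_+$. Then $X$ is compact and $W(X,U)=\{0\}$. By Fact \ref{criterion}, the subgroup $\langle X\rangle$ determines $G$, and its size is at most $w(G)$.
\end{proof}

\section{Proof of Theorem \ref{super}}\label{construction}

Define subsets of $\T$ by
$$
S_0=\Big\{\frac1{2n}+\Z: n\ge1\Big\},\qquad
S_m=\Big\{\frac jm+\Z: 0\le j<m\Big\}\quad(m\ge1).
$$
For every $m\ge0$, the set $S_m$ is annihilated by $m$ and has only finitely many points outside any neighbourhood of $0$. Moreover,
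\begin{equation}\label{cyclic}
kS_m\not\subseteq\T_+\quad\text{for all }k\in\Z\setminus m\Z.
\end{equation}
For $m=0$, take $n=|k|$. For $m\ge1$, the set $kS_m$ is a non-zero subgroup of $\T$, and repeated doubling takes any non-zero element of $\T_+$ out of $\T_+$.

\medskip\noindent
{\bf Construction of $X$.}
Put $A=\widehat G$ and $\kappa=|A|=w(G)$. By Fact \ref{duality}(i), the points of $G$ are the homomorphisms $x:A\to\T$. Enumerate $A=\{a_\beta:\beta<\kappa\}$, and let $A_\beta=\langle a_\gamma:\gamma<\beta\rangle$ for $\beta\le\kappa$. For $\beta<\kappa$, define the integer $m_\beta\ge0$ by
$$
\{k\in\Z: ka_\beta\in A_\beta\}=m_\beta\Z.
$$

A homomorphism $x:A_\beta\to\T$ extends to $A_{\beta+1}$ with $x(a_\beta)=t$ whenever
\begin{equation}\label{root}
m_\beta t=x(m_\beta a_\beta).
\end{equation}
Indeed, if $b+ka_\beta=0$ with $b\in A_\beta$, then $k\in m_\beta\Z$, so \eqref{root} gives $x(b)+kt=0$. Hence $b+ka_\beta\mapsto x(b)+kt$ is well defined.

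The key point is that \eqref{root} always has a {\em short\/} solution, that is, one with $\|t\|\le\|x(m_\beta a_\beta)\|$. If $m_\beta=0$, take $t=0$. Otherwise, represent $x(m_\beta a_\beta)$ by a number in $[-1/2,1/2]$ and divide this number by $m_\beta$.

Let $\alpha<\kappa$ and $t\in S_{m_\alpha}$. Since $m_\alpha t=0$, the zero homomorphism on $A_\alpha$ extends to $A_{\alpha+1}$ by $a_\alpha\mapsto t$. Continue by transfinite recursion, using a short solution of \eqref{root} for each $\beta>\alpha$ and taking unions at limit ordinals. We obtain a point $x=x_{\alpha,t}$ of $G$ such that
\begin{equation}\label{points}
x(A_\alpha)=\{0\},\qquad x(a_\alpha)=t,\qquad
\|x(a_\beta)\|\le\|x(m_\beta a_\beta)\|\ \text{ for }\alpha<\beta<\kappa.
\end{equation}
Put
$$
X=\{0\}\cup\{x_{\alpha,t}:\alpha<\kappa,\ t\in S_{m_\alpha}\}.
$$
As each $S_m$ is countable, $|X|\le\kappa$.

\medskip\noindent
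{\bf The set $X$ is qc-dense.}
Let $a\in A$ be non-zero. The least $\gamma$ with $a\in A_\gamma$ is a successor $\alpha+1$, so $a=b+ka_\alpha$ with $b\in A_\alpha$ and $k\notin m_\alpha\Z$. By \eqref{points} and \eqref{cyclic}, we have $x_{\alpha,t}(a)=kt\notin\T_+$ for some $t\in S_{m_\alpha}$. Thus $X$ is qc-dense. In particular, $X$ is infinite by Theorem \ref{many}.

\medskip\noindent
{\bf The set $X$ converges to $0$.}
For $a\in A$ and $\varepsilon>0$, let
$$
F(a,\varepsilon)=\{x\in X:\|x(a)\|\ge\varepsilon\}.
$$
Let $N$ be the set of those $a\in A$ for which $F(a,\varepsilon)$ is finite for every $\varepsilon>0$. Since $G$ carries the topology of pointwise convergence, it suffices to show that $N=A$. Note that $N$ is a subgroup, because $0\in N$ and $F(a-b,\varepsilon)\subseteq F(a,\varepsilon/2)\cup F(b,\varepsilon/2)$.

Assume inductively that $a_\gamma\in N$ for all $\gamma<\beta$. Then $m_\beta a_\beta\in A_\beta\subseteq N$. The three clauses of \eqref{points}, applied to $x_{\alpha,t}$ for $\alpha>\beta$, $\alpha=\beta$ and $\alpha<\beta$ respectively, give
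$$
F(a_\beta,\varepsilon)\subseteq
\{x_{\beta,t}: t\in S_{m_\beta},\ \|t\|\ge\varepsilon\}\cup F(m_\beta a_\beta,\varepsilon).
$$
Both sets on the right are finite. Hence $a_\beta\in N$, which completes the induction. \qed

\section{Proofs of Facts \ref{weight} and \ref{criterion}}\label{facts}

\noindent{\bf Proof of Fact \ref{weight}:}
A finite space is discrete, so let $X$ be infinite. For distinct $x,y\in X$, choose an open set $O_{x,y}\ni x$ whose closure misses $y$. Given an open set $O\ni x$, compactness of $X\setminus O$ yields finitely many sets $O_{x,y}$ whose intersection lies in $O$. So the finite intersections of the chosen sets form a base of size at most $|X|$. \qed

\bigskip\noindent{\bf Proof of Fact \ref{criterion}:}
Let $r:\widehat G\to\widehat D$ be the restriction map. If $D$ determines $G$, then $\widehat D$ is discrete. So there are a compact $X\subseteq D$ and an open $U\ni0$ such that only the zero element of $\widehat D$ maps $X$ into $U$. As $r$ is injective, $W(X,U)=\{0\}$.

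Conversely, suppose that $W(X,U)=\{0\}$ with $X\subseteq D$ compact. Then $\ker r\subseteq W(X,U)$ is trivial, so $D$ is dense by Fact \ref{duality}(iii). Each continuous character of $D$ is uniformly continuous, and therefore extends to a continuous character of $G$. Thus $r$ is bijective. The basic neighbourhood of $0$ in $\widehat D$ given by $X$ and $U$ is now $r(W(X,U))=\{0\}$, so $r$ is an isomorphism between discrete groups. \qed

\end{document}
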